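\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[top=1in,bottom=1in,left=.9in,right=.9in]{geometry}
\newcommand{\Gr}{\mathcal{G}}
\newcommand\T{\rule{0pt}{3.5ex}}
\newcommand\B{\rule[-2.0ex]{0pt}{0pt}}

\begin{document}

\title{The decay of hot KK space:\\ higher orders and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The fastest known decays of hot five-dimensional Kaluza-Klein space produce a bubble of nothing at low temperature and a black hole at high temperature. Both rates are set by the action of a caged Euclidean black hole, for which the first two finite-compactification corrections are known. The third and fourth are derived here in closed form. They involve a single new constant, built from logarithmic derivatives of the Riemann zeta function. I also extend the rates to any dimension, including the tidal polarization of the instanton, and use them to address Brown's question of whether a purely thermal bubble of nothing is ever the fastest decay. Among the known decays it can be, and the expansion puts the lowest such spacetime dimension at eight. In ten dimensions the formula reproduces the numerically determined transition temperature to about one part in $10^4$.
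\end{abstract}

\thispagestyle{empty}
\newpage

\section{Introduction}

Hot Kaluza-Klein space has two circles, and either may pinch off. If the thermal circle does, the result is a black hole or a black string \cite{GPY}. If the extra dimension does, the result is a bubble of nothing \cite{Witten}.

Brown \cite{Brown} showed that this gives four decays, governed by two instantons and permuted by exchanging the inverse temperature $\beta$ with the circumference $L$ of the extra dimension. In five dimensions, with $\hbar=1$, the rates are
\begin{center}
\begin{tabular}{c|c|c}
decay & rate & fastest when \B\\ \hline\hline
quantum bubble of nothing & $\exp\bigl[-\frac{L^3}{32\pi G}\,f(L/\beta)\bigr]$ & $L<\beta$ \T\B\\ \hline
thermal bubble of nothing & $\exp\bigl[-\frac{\beta L^2}{16\pi G}\bigr]$ & never \T\B\\ \hline
black string & $\exp\bigl[-\frac{\beta^2L}{16\pi G}\bigr]$ & never \T\B\\ \hline
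black hole & $\exp\bigl[-\frac{\beta^3}{32\pi G}\,f(\beta/L)\bigr]$ & $L>\beta$ \T\B
\end{tabular}
\end{center}
The two exponents that are known exactly belong to the two decays that never win. The lifetime is always set by the function $f(b)$, which \cite{Brown} gives through order $b^4$.

The first result of this paper is the next two orders,
\begin{equation}
\boxed{\;f(b)=1-\frac{b^2}{16}+\frac{b^4}{128}-\frac{143+18K}{110592}\,b^6+\frac{221+72K}{884736}\,b^8+O(b^{10})\;}
\label{eq:main}
\end{equation}
where
\begin{equation}
K=\frac{4}{35}-2\,\frac{\zeta'(2)}{\zeta(2)}+4\,\frac{\zeta'(4)}{\zeta(4)}-2\,\frac{\zeta'(6)}{\zeta(6)}=1.024795\ldots
\label{eq:K}
\end{equation}
(Error terms are understood throughout to be up to logarithms.) We will obtain Eq.~\ref{eq:main} from a parametric formula, Eq.~\ref{eq:param5}, that remains useful at much larger $b$ than the series does. It places the crossover from quantum to thermal bubbles at $L=2.73\,\beta$. The numerical value quoted in \cite{Brown} is $2.72\,\beta$, while the previously known terms of the series give $2.26\,\beta$.

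The second result concerns $D>5$ spacetime dimensions. Brown asked whether the thermal bubble can then be the fastest decay of all, and expected that finding out would require new numerical solutions. We will see that perturbation theory is enough. Of the four decays, the thermal bubble is the fastest in the following ranges:
\begin{equation}
\begin{array}{c||c|c|c|c}
D & 5,6,7 & 8 & 9 & 10\\ \hline
L/\beta & \text{none} & (0.994,\,1) & (0.874,\,1) & (0.789,\,1)
\end{array}
\label{eq:windows}
\end{equation}
Eight dimensions is a close call. The margin is half a percent, so we will need to compute the tidal correction to the action and to bound the term that follows it.

\subsection{Review of the two instantons}

Let $p\equiv D-3$, and let $\Omega_n$ be the area of the unit $n$-sphere. The instantons are Ricci-flat and approach $R^{D-2}\times S^1_w\times S^1_z$. The $w$-circle is the one that pinches off, and $\partial_w$ is a Killing vector. Define
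\begin{equation}
b\equiv\frac{\text{period of }w}{\text{period of }z}.
\end{equation}
For black holes and black strings $b=\beta/L$, and for bubbles of nothing $b=L/\beta$. The action does not depend on which circle is called time, so I will calculate with the black-hole labels and exchange $\beta\leftrightarrow L$ at the end.

The black-string instanton is uniform in $z$, and the black-hole instanton is localized in $z$. Their actions are
\begin{equation}
I_{\rm string}=\frac{\Omega_{p}\,L}{4G(p-1)}\Bigl(\frac{(p-1)\beta}{4\pi}\Bigr)^{p},\qquad
I_{\rm hole}=\frac{\Omega_{p+1}}{4Gp}\Bigl(\frac{p\,\beta}{4\pi}\Bigr)^{p+1}f(b).
\end{equation}
The second equation defines $f$ in any dimension, with $f(0)=1$. The competition between the instantons is decided by
\begin{equation}
\eta(b)\equiv\frac{I_{\rm hole}}{I_{\rm string}}=\eta_0\,b\,f(b),\qquad
\eta_0=\frac{\Omega_{p+1}}{4\pi\,\Omega_p}\,\frac{p^{\,p}}{(p-1)^{p-1}}.
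\label{eq:eta}
\end{equation}
For $b<b_{\rm GL}$ the string has a second negative mode, the Gregory-Laflamme mode \cite{GL}, and no longer describes a locally optimal decay. The values of $b_{\rm GL}$ are collected in \cite{Brown}.

\subsection{Review of the point-particle expansion}

The first correction to the thermodynamics of a caged black hole was found by Harmark \cite{Harmark} and by Gorbonos and Kol \cite{GK}. The second was found by Karasik \emph{et al.} in five dimensions \cite{Karasik}, and by Chu, Goldberger and Rothstein in any dimension \cite{CGR}. Kol and Smolkin computed part of the third \cite{KS07}. Gilmore, Ross and Smolkin expressed the leading tidal term through a worldline coupling \cite{GRS}, and the static tidal response of a black hole has since been determined \cite{KS11,Hui,HKS}. To my knowledge the third order has not been completed. Numerical solutions are available in $D=5,6$ \cite{HKW,KMA} and in $D=10$ \cite{DSW,AKM,CF}.

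We will use the effective theory of \cite{GR,CGR} in the variables of \cite{KS07}. Write
\begin{equation}
ds^2=e^{2\phi}dw^2+e^{-2\phi/p}\,\gamma_{ij}\,dy^idy^j ,
\end{equation}
where $\gamma$ is a metric in $d\equiv D-1$ dimensions. A small black hole of entropy $S$ is replaced by a particle at the origin, whose mass $m$ is that of an isolated black hole with the same entropy. The ADM mass is the stationary value of
\begin{equation}
M=\frac{1}{16\pi G}\int\sqrt\gamma\,\bigl[c\,(\partial\phi)^2-\mathcal R\bigr]+m\,e^{\phi(0)}+\text{tidal terms},\qquad c\equiv\frac{p+1}{p},
\label{eq:EFT}
\end{equation}
with the usual boundary term at infinity. The bulk equations are $\nabla^2\phi=0$ and $\mathcal R_{ij}=c\,\partial_i\phi\,\partial_j\phi$. Short-distance divergences are treated by analytic continuation in $d$. The instanton action is $I_{\rm hole}=\beta F$, with $F=M-TS$.

The bulk term is even in $\phi$ \cite{KS11}. In the two-body problem this is known to determine every other order of the static potential from the orders before it \cite{Foffa,Brunello}, and it will do the same for us.

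\section{Black-hole instanton}

\subsection{Summing the redshift}

Much of the expansion of $f$ comes from the redshift of the hole in the potential of its images. This part can be summed exactly. At fixed $L$, define
\begin{equation}
e^{\phi_0}\equiv\frac{\partial M}{\partial m},\qquad Q\equiv m\,e^{\phi_0},\qquad W\equiv M-Q+Q\phi_0 ,
\label{eq:Legendre}
\end{equation}
so that $dW=\phi_0\,dQ$. By dimensional analysis,
\begin{equation}
W=-Q\,\omega(x),\qquad x\equiv\zeta(p)\,\frac{q}{L^p},\qquad q\equiv\frac{16\pi G\,Q}{(p+1)\,\Omega_{p+1}},
\end{equation}
for some function $\omega$. It follows that $\phi_0=-(x\omega)'$ and $M=Q(1+x\omega')$.

An isolated hole of radius $r_h$ has $m\propto r_h^p$, temperature $T_0=p/4\pi r_h$, and $T_0S=m/c$. The first law gives $T=e^{\phi_0}T_0$. Therefore $TS=Q/c$ and $r_h=e^{\phi_0}\,p\beta/4\pi$, so that at fixed temperature $Q$ is $e^{(p+1)\phi_0}$ times its uncaged value. Substituting into $F=M-TS$ gives
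\begin{align}
\zeta(p)\Bigl(\frac{p\,b}{4\pi}\Bigr)^{p}&=x\,e^{(p+1)(x\omega)'},\nonumber\\
f&=\bigl[1+(p+1)\,x\omega'\bigr]\,e^{-(p+1)(x\omega)'} .
\label{eq:param}
\end{align}
No approximation has been made so far. It remains to find $\omega$.

\subsection{Ignoring tides}

Without the tidal terms $\phi_0=\phi(0)$, and $W$ is the stationary value of Eq.~\ref{eq:EFT} with the source $m e^{\phi(0)}$ replaced by the linear source $Q\phi(0)$. Hence $W$ is even in $Q$, and $\omega$ is odd in $x$.

Let $\Gr$ be the Green's function on $R^{d-1}\times S^1_z$, with $-\nabla^2\Gr=\delta$, and abbreviate $\int_P\equiv L^{-1}\sum_{P_z}\int d^{d-1}P_\perp/(2\pi)^{d-1}$. The regulated value of $\Gr$ at the origin is the sum over images,
\begin{equation}
\Gr_0=\int_P\frac1{P^2}=\frac{2\,\zeta(p)}{p\,\Omega_{p+1}L^p}.
\end{equation}
At lowest order $\phi=-(8\pi GQ/c)\,\Gr=-x\,\Gr/\Gr_0$. The quadratic part of $W$ is then $\frac12Q\phi(0)=-\frac12Qx$.

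The quartic part comes from a single exchange of $h_{ij}=\gamma_{ij}-\delta_{ij}$. Define
\begin{equation}
s_{ij}=\partial_i\Gr\,\partial_j\Gr,\qquad s=s_{ii},\qquad t_{ij}=s_{ij}-\tfrac12\delta_{ij}\,s .
\end{equation}
The tensor $t_{ij}$ is conserved, because reflection symmetry makes $\partial_j\Gr$ vanish at the source. In harmonic gauge $-\nabla^2h_{ij}=2c\,(x/\Gr_0)^2s_{ij}$. The term in Eq.~\ref{eq:EFT} linear in $h_{ij}$ is $-\frac{c}{16\pi G}(x/\Gr_0)^2\int h_{ij}t_{ij}$, and on shell the quadratic term cancels half of it. Thus
\begin{equation}
W_4=-\frac c2\,\frac{Q\,x^3}{\Gr_0^3}\int_P\frac{s_{ij}(P)\,t_{ij}(-P)}{P^2}.
\label{eq:W4}
\end{equation}

Now split $t_{ij}$ into its transverse-traceless part $\Theta_{ij}$ and a multiple of the transverse projector. Since $t_{ii}=-\frac{d-2}{2}s$ and $s_{ij}=t_{ij}-\delta_{ij}t_{kk}/(d-2)$,
\begin{equation}
s_{ij}(P)\,t_{ij}(-P)=|\Theta_{ij}|^2-\frac{|s|^2}{4c}.
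\label{eq:split}
\end{equation}
The second term is elementary. We have $s=\frac12\nabla^2(\Gr-\Gr_0)^2$, which in momentum space reads $s(P)=\Gr_0-\frac12P^2\Pi(P)$ with $\Pi=\int_k k^{-2}(P-k)^{-2}$. Using $\int_P\Pi=\Gr_0^2$,
\begin{equation}
\int_P\frac{|s|^2}{P^2}=\frac14\int_PP^2\,\Pi^2=\frac14\int_{k_1}\int_{k_2}\int_{k_3}\frac{(k_1+k_2)^2}{k_1^2\,k_2^2\,k_3^2\,k_4^2}=\frac13\,\Gr_0^3 .
\end{equation}
Here $k_4=-k_1-k_2-k_3$, and symmetrizing replaces the numerator by $\frac13\sum_ik_i^2$. Altogether,
\begin{equation}
\omega=\frac x2+\kappa\,x^3+O(x^5),\qquad \kappa=\frac c2\,K-\frac1{24},\qquad K\equiv\frac1{\Gr_0^3}\int_P\frac{|\Theta_{ij}|^2}{P^2}.
\label{eq:kappa}
\end{equation}
In position space,
\begin{equation}
\Theta_{ij}=t_{ij}+\frac1{4c}\bigl(\delta_{ij}\nabla^2-\partial_i\partial_j\bigr)(\Gr-\Gr_0)^2 .
\label{eq:Theta}
\end{equation}
At a small distance $\rho$ from the source, $\Gr-\Gr_0$ is a monopole plus a harmonic function of order $\rho^2$. The monopole alone is spherically symmetric and contributes no transverse-traceless tensor. So $\Theta_{ij}=O(\rho^{2-d})$, with no contact term, and for $D<7$ the integral defining $K$ converges without a regulator.

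\subsection{Including tides}

A worldline operator with $k$ curvatures and $j\geq2k$ derivatives in total contributes to $\omega$ at order $x^{k+j/p}$ or higher. Operators with one curvature vanish on shell. At linear order the field of the images is described by $\phi$ alone. Consequently the only operators that contribute before order $x^{3+6/p}$ are the squares of the $l$-th derivatives of $\phi$, which describe the linear polarizability of the hole.

Near the hole the monopole field is $\phi=\phi_0-q/2\rho^p$. The bulk equations are invariant under shifts of $\phi$, so the polarizability depends only on $q$. An applied multipole acquires a tail,
\begin{equation}
\rho^l\ \to\ \rho^l+k_l\,q^{1+2\nu}\rho^{-l-p},\qquad
k_l=\frac{l+p+1}{l-1}\,\frac{\Gamma(\nu)\,\Gamma(\nu+2)}{\Gamma(\nu+\frac12)\,\Gamma(\nu+\frac32)}\,\frac{\tan\pi\nu}{4^{2\nu+1}},
\label{eq:Love}
\end{equation}
where $\nu\equiv l/p$. This response is known \cite{KS11,Hui,HKS}, but its normalization and sign depend on the variable used, so Appendix~\ref{app:Love} rederives it for $\phi$.

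The images apply the field
\begin{equation}
-q\sum_{l\ {\rm even}}\frac{\zeta(p+l)}{L^{p+l}}\;\rho^l\,C_l^{(p/2)}(\cos\theta),
\end{equation}
where $C_l^{(p/2)}$ is a Gegenbauer polynomial and $\theta$ is the angle from the $z$-axis. Every image is polarized in the same way. Summing their tails at the origin gives, for each even $l\geq2$,
\begin{equation}
\delta\phi=-2k_l\,C_l^{(p/2)}(1)\,\zeta(p+l)^2\,(q/L^p)^{2+2\nu}.
\end{equation}
As for any linearly polarizable body, the energy changes by $\frac12Q\,\delta\phi$. By Eq.~\ref{eq:Legendre}, a small change in $M$ at fixed $m$ equals the change in $W$ at fixed $Q$. Therefore
\begin{equation}
\omega=\frac x2+\kappa\,x^3+\sum_{l=2,4,\ldots}\tau_l\,x^{2+2l/p}+O(x^5)+O(x^{3+6/p}),
\label{eq:omega}
\end{equation}
with
\begin{equation}
\tau_l=k_l\binom{l+p-1}{l}\frac{\zeta(p+l)^2}{\zeta(p)^{2+2l/p}} .
\label{eq:tau}
\end{equation}
Equations~\ref{eq:param} and \ref{eq:omega} give the action in any dimension.

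\subsection{Two checks}
\label{sec:checks}

Dropping $\Theta_{ij}$ amounts to keeping the spatial metric conformally flat, so setting $K=0$ should give the energy of Brill-Lindquist data \cite{BL}. Let $\lambda\equiv x\,m/Q$. Without tides, Eqs.~\ref{eq:Legendre} and \ref{eq:kappa} give
\begin{equation}
\frac Mm=1-\frac\lambda2+\frac{\lambda^2}2-\Bigl(\frac58+\frac{cK}2\Bigr)\lambda^3+\Bigl(\frac78+2cK\Bigr)\lambda^4+\ldots
\end{equation}
A periodic Brill-Lindquist chain obeys $m=M(1+\lambda M/2m)$, so $M/m=(\sqrt{1+2\lambda}-1)/\lambda$. At $K=0$ the two agree through fourth order.

The second check tests $K$ and $\tau_2$. In $D=7$ the terms $\kappa x^3$ and $\tau_2x^{2+4/p}$ are of the same order, and each has a pole. The action is finite, so the poles must cancel. As $p\to4$, Eq.~\ref{eq:Love} gives $k_2\to\frac{21}{8(p-4)}$, and the short-distance divergence of $K$ is computed independently in Appendix~\ref{app:momentum}. The results are
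\begin{equation}
\tau_2\to+\frac{105}{4}\,\frac{\zeta(6)^2}{\zeta(4)^3}\,\frac1{p-4},\qquad
\kappa\to-\frac{105}{4}\,\frac{\zeta(6)^2}{\zeta(4)^3}\,\frac1{p-4}.
\label{eq:poles}
\end{equation}

\section{Five dimensions}

For $p=2$ and even $l$, $\nu$ is an integer and $k_l$ vanishes. In particular there is no $x^4$ term in $\omega$. The single number $K$ therefore fixes two orders of $f$.

\subsection{Evaluating $K$}

The constant $K$ is a three-loop sum-integral of the kind met in thermal field theory. Following Arnold and Zhai \cite{AZ}, we keep Fourier modes along the circle and use position space in the three extended directions, with radius $r$. Setting $L=2\pi$,
\begin{equation}
\Gr=\frac{g}{8\pi^2},\qquad g=\frac ar,\qquad a=\sum_{n=-\infty}^\infty e^{-|n|r+inz},\qquad \Gr_0=\frac{1}{6}\cdot\frac1{8\pi^2}.
\end{equation}
In this subsection $\Theta_{ij}$ is built from $g$ instead of $\Gr$.

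By rotational symmetry, $\Theta_{ij}(P)$ is proportional to the transverse-traceless projection of $\hat z_i\hat z_j$. That projection has both its squared norm and its $zz$-component equal to $\frac23P_\perp^4/P^4$. Hence $|\Theta_{ij}|^2=\frac32(P^4/P_\perp^4)\,|\Theta_{zz}|^2$. If $U$ is the decaying solution of $\nabla_\perp^2U=\Theta_{zz}$, with Fourier modes $U_n(r)$, then
\begin{equation}
K=\frac{6^3}{8\pi^2}\cdot\frac32\int(\nabla U)^2=324\sum_n\int_0^\infty dr\,r^2\bigl(U_n'^2+n^2U_n^2\bigr).
\label{eq:KU}
\end{equation}

From Eq.~\ref{eq:Theta}, $\Theta_{zz}=\frac12(g_z^2-g_r^2)+\frac16\nabla_\perp^2(g-\frac16)^2$. In terms of $a$ this is
\begin{equation}
\partial_r(r^2\partial_rU)=\frac12\bigl(a_z^2-a_r^2\bigr)+\partial_r\Bigl[\frac{a^2}{6r}+\frac{\partial_r(a^2)}6+\frac{a-r a_r}{18}\Bigr].
\end{equation}
Let $C\equiv\coth r$. For $n\geq0$ the modes we need are
\begin{equation}
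(a^2)_n=(n+C)\,e^{-nr},\qquad (a_r^2-a_z^2)_n=2\sum_{k=0}^nk(n-k)\,e^{-nr}=\frac{n^3-n}3\,e^{-nr}.
\end{equation}
Integrating once, with $C'=1-C^2$, gives
\begin{equation}
r^2U_n'=\frac{e^{-nr}}{18}\Bigl[1+nr-3\Bigl(C-\frac1r\Bigr)(n+C)\Bigr].
\end{equation}
This vanishes at $r=0$, as it must in the absence of a contact term, so there is no constant of integration. Multiplying by $r$ produces a total derivative,
\begin{equation}
r^3U_n'=V_n',\qquad V_n=-\frac{\chi\,e^{-|n|r}}{18},\qquad \chi\equiv r^2-3rC+3 .
\end{equation}
Near the origin $\chi\approx r^4/15$, so no boundary terms arise in what follows. For $n\neq0$, three integrations by parts give
\begin{equation}
\int r^2U_n^2=-\frac23\int U_nV_n'=\frac23\int\frac{V_nV_n'}{r^3}=\int\frac{V_n^2}{r^4}.
\end{equation}
The sum in Eq.~\ref{eq:KU} can now be done using $\sum_ne^{-2|n|r}=C$ and its derivatives,
\begin{equation}
K=\sum_n\int_0^\infty\frac{dr}{r^4}\Bigl[(\chi'-|n|\chi)^2+n^2\chi^2\Bigr]e^{-2|n|r}
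=\int_0^\infty\frac{dr}{r^4}\Bigl[C\chi'^2+\frac12(\chi^2C')'\Bigr].
\end{equation}
Setting $\chi=r^2y$ and integrating the second term by parts twice leaves
\begin{equation}
K=\int_0^\infty dr\,\coth r\,\Bigl(y'^2+\frac{6y^2}{r^2}\Bigr),\qquad y=1-\frac{3\coth r}r+\frac3{r^2}.
\label{eq:Kint}
\end{equation}
This integral is evaluated in Appendix~\ref{app:integral}, and equals Eq.~\ref{eq:K}.

\subsection{Black holes and quantum bubbles of nothing}

With $\kappa=\frac34K-\frac1{24}=0.72693\ldots$, Eq.~\ref{eq:param} becomes
\begin{equation}
\epsilon\equiv\frac{b^2}{24}=x\,e^{3x+12\kappa x^3},\qquad
f=\Bigl(1+\frac32x+9\kappa x^3\Bigr)e^{-3x-12\kappa x^3},
\label{eq:param5}
\end{equation}
with relative errors of order $x^5$. Differentiating shows that $d(\epsilon f)/d\epsilon=x/\epsilon$, and inverting the first equation gives
\begin{equation}
x=\epsilon-3\epsilon^2+\frac{27}2\epsilon^3-(72+12\kappa)\,\epsilon^4+\Bigl(\frac{3375}8+180\kappa\Bigr)\epsilon^5+\ldots
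\end{equation}
Hence
\begin{equation}
f=1-\frac32\epsilon+\frac92\epsilon^2-(18+3\kappa)\,\epsilon^3+\Bigl(\frac{675}8+36\kappa\Bigr)\epsilon^4+O(\epsilon^5),
\end{equation}
which is Eq.~\ref{eq:main}. The first three terms agree with \cite{Brown}. Putting $b=\beta/L$ gives the rate to nucleate a black hole, and putting $b=L/\beta$ gives the rate to nucleate a thermally-assisted bubble of nothing.

The two instantons have equal action when $bf(b)=2$. By Eq.~\ref{eq:param5} this happens when
\begin{equation}
6x\Bigl(1+\frac32x+9\kappa x^3\Bigr)^2=e^{3x+12\kappa x^3},
\end{equation}
whose first root is $x=0.1754$. The resulting crossover compares with the other determinations as follows:
\begin{center}
\begin{tabular}{c|c|c||c}
series through $b^4$ & Eq.~\ref{eq:param5} with $\kappa=0$ & Eq.~\ref{eq:param5} & numerical \cite{Brown,HKW} \B\\ \hline
$b=2.26$ & $b=2.69$ & $b=2.73$ & $b=2.72$ \T
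\end{tabular}
\end{center}

\section{Higher dimensions}

\subsection{Thermal bubble \emph{vs.} the other decays}

The actions for a thermal bubble and for a black string are in the ratio $(L/\beta)^{p-1}$, so the thermal bubble can win only if $L<\beta$. For $D\leq7$ we have $b_{\rm GL}>1$, and the thermal bubble has a second negative mode throughout that range \cite{Brown}. This leaves $D\geq8$.

There the question reduces to the single number $\eta(1)$, because $\eta(b)$ is increasing. To see this without perturbation theory, write the asymptotic metric as $g_{ww}\approx1-c_w/r^{p-1}$ and $g_{zz}\approx1+c_z/r^{p-1}$. The mass, the tension $\mathcal T=\partial F/\partial L$ and the Smarr relation are \cite{HO,KSP}
\begin{equation}
M=\frac{\Omega_pL\,(p\,c_w-c_z)}{16\pi G},\qquad \mathcal TL=\frac{\Omega_pL\,(c_w-p\,c_z)}{16\pi G},\qquad F=\frac{M+\mathcal TL}{p+1}.
\end{equation}
Thus $F-\mathcal TL=(p-1)\,\Omega_pL\,c_z/16\pi G$.

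Now apply the Bochner argument familiar from positive-mass theorems \cite{Minerbe}. Let $\alpha=dz+du$ be the harmonic one-form on the instanton with $u\to0$ at infinity. Asymptotically $|\alpha|^2\approx1-c_z/r^{p-1}$, and Ricci-flatness gives $\nabla^2|\alpha|^2=2|\nabla\alpha|^2$. Integrating over the instanton, $(p-1)\,\Omega_p\beta L\,c_z=2\int|\nabla\alpha|^2$. Since $I_{\rm string}\propto L$ at fixed $\beta$,
\begin{equation}
b\,\frac{d\eta}{db}=\frac{\beta\,(F-\mathcal TL)}{I_{\rm string}}=\frac1{8\pi G\,I_{\rm string}}\int|\nabla\alpha|^2>0 .
\label{eq:monotone}
\end{equation}
The inequality is strict because a parallel $\alpha$ would make the solution uniform in $z$.

Suppose that $\eta(b_c)=1$ for some $b_c$ between $b_{\rm GL}$ and $1$, and take $b_c<L/\beta<1$. The thermal bubble then has only one negative mode. It beats the quantum bubble because $\eta(L/\beta)>1$. It beats the black string because $L<\beta$, and the black string beats the black hole because $\eta(\beta/L)>1$. (If the black-hole branch ends before reaching these values of $b$, there is simply one competitor fewer.) So the thermal bubble is the fastest of the four.

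\subsection{Eight dimensions}

For $p=5$ we have $\eta_0=625/192\pi=1.03616$, $k_2=5.444$, and
\begin{equation}
\omega=\frac x2+75.0\,x^{14/5}+\kappa\,x^3+\tau_4\,x^{18/5}+O(x^{21/5}).
\end{equation}
At $b=1$ the left side of the first of Eqs.~\ref{eq:param} is $0.010341$, so $x\approx0.0097$. Including the terms of $\omega$ one at a time gives
\begin{center}
\begin{tabular}{c||c|c|c|c}
last term included & none & $x/2$ & $\tau_2\,x^{14/5}$ & $\kappa\,x^3$ \B\\ \hline
$\eta(1)$ & $1.0362$ & $1.0059$ & $1.0048$ & $>1.003$ \T
\end{tabular}
\end{center}
The attraction between images removes most of the margin, and the tides remove a further sixth of what is left. The cubic term shifts $\eta(1)$ by $-5.4\times10^{-6}\,\kappa$, so it would take $\kappa\approx900$ to reverse the outcome. Appendix~\ref{app:momentum} shows that $\kappa<290$, which gives the last entry. The $l=4$ tide has $k_4=-0.12$ and shifts $\eta(1)$ by less than $10^{-5}$.

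So $\eta(1)>1$ once every term before order $x^{21/5}\approx4\times10^{-9}$ is accounted for. To this accuracy, the thermal bubble is the fastest of the four decays just below the self-dual temperature. By the duality, the black string is the fastest just above it.

\subsection{Nine and ten dimensions}

The window widens quickly with $D$. Solving $\eta(b_c)=1$ with $\omega=\frac12x+\tau_2x^{2+4/p}$ gives
\begin{center}
\begin{tabular}{c||c|c|c|c}
$D$ & $\eta_0$ & $\tau_2$ & $b_c$ & $b_{\rm GL}$ \cite{Brown} \B\\ \hline
8 & $1.03616$ & $75.0$ & $0.994$ & $0.9243$ \T\\
9 & $1.16640$ & $94.0$ & $0.874$ & $0.8349$\\
10 & $1.28425$ & $129.9$ & $0.789$ & $0.7696$
\end{tabular}
\end{center}
In each case $b_{\rm GL}<b_c<1$, which gives the ranges in Eq.~\ref{eq:windows}.

In ten dimensions $b_c$ can also be read off from numerical solutions, which provides a test. Our formulas give $1/b_c=1.28425$ with no caging, $1.26833$ with $\omega=x/2$, and $1.26782$ with the quadrupole tide. Ammon, Kalisch and Moeckel \cite{AKM} find $1.267669$.\footnote{They quote this value to twelve decimal places. The independent computation of \cite{CF} quotes $1.26682$.} The residual corresponds to an error of about $10^{-4}$ in the action. That is some forty times smaller than the eight-dimensional margin, even though the ten-dimensional hole fills more of its cage ($p\,b/4\pi=0.44$, against $0.40$).

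\section{Discussion}

The exponent that sets the lifetime of hot five-dimensional KK space is now known through relative order $b^8$. Both new coefficients come from the one convergent integral in Eq.~\ref{eq:Kint}. The fourth order needs no further input because the bulk action is even in $\phi$ and a five-dimensional black hole has no quadrupole polarizability. The $b^{10}$ term needs the six-source part of $W$, which I have not computed.

In five dimensions, raising the temperature takes the dominant decay directly from quantum bubbles to black holes. In eight, nine and ten dimensions each of the four decays takes a turn:
\begin{enumerate}
\item $L/\beta<b_c$: quantum bubble of nothing.
\item $b_c<L/\beta<1$: thermal bubble of nothing.
\item $1<L/\beta<1/b_c$: black string.
\item $1/b_c<L/\beta$: black hole.
\end{enumerate}
In still higher dimensions nonuniform strings join the competition \cite{Sorkin}, and these lie outside the expansion used here.

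The results do not all have the same status. The coefficients in Eq.~\ref{eq:main} are exact, and Eq.~\ref{eq:monotone} is non-perturbative. The values of $b_c$, and with them the critical dimension, come from truncating an expansion whose remainder I have not bounded rigorously. They are supported by the small size of $x$ and by the ten-dimensional test. Finally, as in \cite{Brown}, `fastest' refers to the known instantons. I have not shown that no other saddle has lower action.

\appendix

\section{The integral}
\label{app:integral}

Expand the integrand of Eq.~\ref{eq:Kint}, and use $C^2=1-C'$ repeatedly to make it linear in $C$ and its derivatives. The result is
\begin{equation}
\frac{90C}{r^6}-\frac{144(1-C')}{r^5}+\frac{99C+\frac{27}2C''}{r^4}-\frac{36-30C'+3C'''}{r^3}+\frac{6C-\frac32C''+\frac38C''''}{r^2}.
\end{equation}
Multiply by $r^\delta$ and integrate term by term, continuing analytically in $\delta$. Pure powers give zero. After integration by parts every other term is a multiple of
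\begin{equation}
J_k\equiv\int_0^\infty dr\,r^{\delta-2k}(C-1)=2^{2k-\delta}\,\Gamma(\delta+1-2k)\,\zeta(\delta+1-2k).
\end{equation}
The functional equation of the zeta function gives
\begin{equation}
J_k=\frac{2(-1)^{k-1}\zeta(2k)}{\pi^{2k}}\Bigl[\frac1\delta+\log\pi-\frac{\zeta'(2k)}{\zeta(2k)}+O(\delta)\Bigr],
\end{equation}
with prefactors $\frac13$, $-\frac1{45}$ and $\frac2{945}$ for $k=1,2,3$. The coefficient of $J_1$ is $6$, and the other two are
\begin{align}
J_2:\quad&99+30(3-\delta)-\tfrac32(2-\delta)(3-\delta)=180-\tfrac{45}2\delta+O(\delta^2),\\
J_3:\quad&90+144(5-\delta)+\tfrac{27}2(4-\delta)(5-\delta)-3(3-\delta)(4-\delta)(5-\delta)\nonumber\\
&\qquad+\tfrac38(2-\delta)(3-\delta)(4-\delta)(5-\delta)=945-\tfrac{729}4\delta+O(\delta^2).
\end{align}
The poles and the $\log\pi$ terms cancel, since $2-4+2=0$. The rational remainder is $\frac12-\frac{27}{70}=\frac4{35}$, and Eq.~\ref{eq:K} follows.

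\section{Tidal response}
\label{app:Love}

Write $\gamma=e^{2A}du^2+e^{2B}d\Omega_{p+1}^2$. The Schwarzschild solution is
\begin{equation}
\phi=\phi_0-u,\qquad e^{pB}=\frac q{2\sinh u},\qquad e^{A-B}=\frac1{p\sinh u}.
\end{equation}
The horizon is at $u=\infty$, and far from it $u\approx q/2\rho^p$. In Regge-Wheeler gauge, a static perturbation with $l\geq2$ consists of $\delta\phi$, $\delta A$ and $\delta B$, each proportional to the same spherical harmonic. The trace-free angular Einstein equation gives $\delta A=-(p-1)\,\delta B$. With $\delta B=(c/p)\,v$, the mixed equation and the radial constraint are
\begin{equation}
\delta\phi=v'-(2-c)\,v\coth u,\qquad
\delta\phi'-c\,v'\coth u=\frac{\nu(\nu+1)-c}{\sinh^2u}\,v .
\end{equation}
Substituting $v=Y\sinh u$ turns these into
\begin{equation}
Y''=\Bigl(1+\frac{\nu(\nu+1)}{\sinh^2u}\Bigr)Y,\qquad \delta\phi=Y'\sinh u+\frac1p\,Y\cosh u .
\end{equation}
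The solution with $v$ bounded at the horizon is the Legendre function $Y=P_\nu^{-1}(\coth u)$. At small $u$,
\begin{equation}
Y\propto\Bigl(\frac2u\Bigr)^{\nu}(1+\ldots)-\frac{\Gamma(\nu)\,\Gamma(\nu+2)\tan\pi\nu}{\Gamma(\nu+\frac12)\,\Gamma(\nu+\frac32)}\Bigl(\frac u2\Bigr)^{\nu+1}(1+\ldots),
\end{equation}
where the dots are series in $u^2$. This ratio of coefficients is Eq.~4.23 of \cite{KS11}. Passing from $Y$ to $\delta\phi$ multiplies the leading terms of the two series by $-(l-1)/p$ and $(l+p+1)/p$ respectively, which gives Eq.~\ref{eq:Love}. For generic $p$ the series do not mix, and integer $p$ is reached by the same continuation in dimension that defines $K$.

\section{$K$ in seven and eight dimensions}
\label{app:momentum}

Set $L=1$. The tensor $\Theta_{ij}(P)$ is the transverse-traceless projection of $\int_k k_ik_j/[k^2(P-k)^2]$. Poisson-resum $k_z$ into a sum over windings $n$, combine the denominators with a Feynman parameter $\sigma$, and write the result as a proper-time integral. Terms proportional to $\delta_{ij}$, $P_i$ or $P_j$ are projected out, which removes zero winding. With proper time $n^2/4\xi$, what remains is
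\begin{equation}
\Theta_{ij}=-\frac{(\hat z_i\hat z_j)^{\rm TT}}{\Omega_{p+1}}\,\psi,\qquad
\psi=\sum_{n=1}^\infty\frac1{n^p}\int_0^1d\sigma\,\cos(\sigma nP_z)\,\Bigl\langle e^{-\sigma(1-\sigma)n^2P^2/4\xi}\Bigr\rangle .
\end{equation}
The average is over $\xi>0$ with weight $\xi^{d/2-1}e^{-\xi}/\Gamma(d/2)$. The squared norm of $(\hat z_i\hat z_j)^{\rm TT}$ is $P_\perp^4/(cP^4)$, so
\begin{equation}
\kappa+\frac1{24}=\frac{p^3\,\Omega_{p+1}}{16\,\zeta(p)^3}\int_P\frac{P_\perp^4}{P^6}\,\psi^2 .
\label{eq:Kmom}
\end{equation}
At large $P$ the endpoints of the $\sigma$ integral dominate, and $\psi=4d\,\zeta(p+2)/P^2+O(P^{-4})$.

\paragraph{Seven dimensions.} Near $d=6$ the tail of Eq.~\ref{eq:Kmom} contributes $\int^\infty dP\,P^{d-7}\to-1/(p-4)$. The angular average of $P_\perp^4/P^4$ is $\frac{35}{48}$, and $\Omega_5=\pi^3$. The numerical coefficient is therefore $4\pi^3\cdot\frac{\pi^3}{(2\pi)^6}\cdot\frac{35}{48}\cdot24^2=\frac{105}4$, as stated in Eq.~\ref{eq:poles}.

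\paragraph{Eight dimensions.} We first need the inequality
\begin{equation}
\int_0^1d\sigma\,e^{-\sigma(1-\sigma)t}\leq\frac2t+\frac8{t^2}.
\label{eq:Dawson}
\end{equation}
With $t=4v^2$, the left side is $\mathcal D(v)/v$, where $\mathcal D$ is Dawson's function, which obeys $\mathcal D'+2v\mathcal D=1$. The claim is that $E\equiv\frac1{2v}+\frac1{2v^3}-\mathcal D\geq0$. Since $(e^{v^2}E)'=e^{v^2}(v^2-3)/2v^4$, it is enough to check $v=\sqrt3$, where $E=0.385-0.364>0$.

For $d=7$ we have $\langle\xi\rangle=\frac72$ and $\langle\xi^2\rangle=\frac{63}4$. Define $H\equiv P^2\psi/[28\,\zeta(7)]$. Then Eq.~\ref{eq:Dawson} and the trivial bound $|\psi|\leq\zeta(5)$ give
\begin{equation}
H^2\leq\Bigl(1+\frac{72}{P^2}\Bigr)^2,\qquad H^2\leq\frac{P^4}{741}.
\end{equation}
With $u=P_\perp^2$, Eq.~\ref{eq:Kmom} becomes
\begin{equation}
\kappa+\frac1{24}=\frac{1225\,\zeta(7)^2}{24\,\zeta(5)^3}\,\Sigma=46.55\,\Sigma,\qquad
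\Sigma=\sum_{P_z}\int_0^\infty du\,\frac{u^{4-\delta}\,H^2}{(u+P_z^2)^5},
\end{equation}
where $\delta\to0$ is the dimensional regulator. Use the second bound on $H^2$ when $P_z=0$ and $u<60$, and the first bound elsewhere. The bound exceeds $H^2$ by only $O(P^{-2})$ at large $P$. The difference is therefore a convergent, non-negative sum-integral, and the inequality survives the continuation in $\delta$.

For $P_z\neq0$ the integrals are beta functions, and $\sum|P_z|^{-2\delta}=-1+O(\delta^2)$, $\sum P_z^{-2}=\frac1{12}$, $\sum P_z^{-4}=\frac1{720}$. The nonzero modes and the zero mode then give, respectively,
\begin{equation}
\Sigma\leq\Bigl[-\frac1\delta+\frac{25}{12}+\frac{144}{5\cdot12}+\frac{72^2}{30\cdot720}\Bigr]
+\Bigl[\frac1\delta-\log60+\frac{144}{60}+\frac{72^2}{2\cdot60^2}+\frac{60^2}{2\cdot741}\Bigr]<6.2 .
\end{equation}
Hence $\kappa<290$.

\end{document}
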